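\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage{esint}
\usepackage{hyperref}
\usepackage[margin=2.47cm]{geometry}

\providecommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title[A short derivation of the Brinkman force]{A short derivation of the Brinkman force for translating and rotating particles of arbitrary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
We consider a steady Stokes flow around $N$ rigid particles of size $1/N$, at mutual distances at least of order $N^{-1/3}$, with arbitrary shapes and prescribed translations and rotations. Hillairet, Moussa and Sueur proved that the velocity converges to the solution of a Stokes--Brinkman system, whose coefficients are obtained from the resistance matrices of the particles. We give a short proof of their theorem. It rests on an explicit truncation of divergence-free fields, which is symmetric for the Dirichlet form up to an error of order $1/\log N$. The only estimate needed on the flow around one particle is a bound on its energy. No decay estimate, elliptic regularity, pressure, Bogovskii operator or cell problem is used.
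\end{abstract}

\section{Introduction}

This paper deals with the friction that a cloud of small rigid particles exerts on a viscous incompressible fluid. At the critical size of the particles, this friction survives in the limit as a term of order zero in the fluid equation, proposed by {\sc H.C. Brinkman} \cite{Brinkman}. For fixed obstacles, rigorous derivations go back to \cite{MK,Allaire}, and obstacles of different shapes are treated in \cite{FNN}. Translating spheres are considered in \cite{DGR}, and under weaker separation conditions in \cite{Hillairet}. {\sc M. Hillairet}, {\sc A. Moussa} and {\sc F. Sueur} \cite{HMS} then obtained the limit for particles which translate and rotate, and whose shapes are only required to be uniformly bounded. Our purpose is to prove their theorem, under the same hypotheses, by a simpler argument. Among related works, let us mention \cite{GH} for random holes, \cite{GV} for a short proof in the case of spheres, \cite{Hofer,HMSp} for the Navier--Stokes equations and \cite{HH} for slender bodies. We compare the methods in Subsection~\ref{subsec:comments}.

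\subsection{Notations}
For a smooth bounded open set $O\subset\R^3$, we write $V(O)$ and $V_0(O)$ for the spaces of divergence-free fields of $H^1(O)^3$ and $H^1_0(O)^3$ respectively. Fields of $V_0(O)$ are always extended by zero, and thus belong to
\[
\dot V:=\big\{v\in L^6(\R^3)^3\,:\,\nabla v\in L^2(\R^3),\ \div v=0\big\}.
\]
This is a Hilbert space for the scalar product
\begin{equation}\label{eq:a}
a(u,v):=\int_{\R^3}\nabla u:\nabla v=2\int_{\R^3}D(u):D(v),
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$. The second equality is the usual integration by parts for divergence-free fields. The mean value over $O$ is denoted by $\fint_O$, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$.

\subsection{The system}
Let $\Omega\subset\R^3$ be a smooth bounded open set. For each $N$ it contains $N$ disjoint smooth simply connected particles $B_i^N\Subset\Omega$, of the form
\begin{equation}\label{eq:shape}
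B_i^N=h_i^N+\frac1N\mathcal B_i^N,\qquad h_i^N\in\Omega,\qquad \mathcal B_i^N\subset B(0,R_0),
\end{equation}
where $R_0$ does not depend on $i$ or $N$. The orientation of the particle is included in the shape $\mathcal B_i^N$. Given velocities $\ell_i^N,\omega_i^N\in\R^3$, the flow in $\mathcal F^N:=\Omega\setminus\bigcup_i\overline{B_i^N}$ is governed by
\begin{equation}\label{eq:stokes}
\left\{
\begin{array}{rcll}
-\Delta u^N+\nabla p^N&=&0&\text{in }\mathcal F^N,\\
\div u^N&=&0&\text{in }\mathcal F^N,\\
u^N&=&\ell_i^N+\omega_i^N\times(x-h_i^N)&\text{on }\partial B_i^N,\\
u^N&=&0&\text{on }\partial\Omega.
\end{array}
\right.
\end{equation}
We extend $u^N$ to each particle by the rigid velocity of that particle, and keep the name $u^N$ for the extension, which belongs to $V_0(\Omega)$. The weak form of the momentum equation is $\int_{\mathcal F^N}D(u^N):D(\varphi)=0$ for $\varphi\in V_0(\mathcal F^N)$. By \eqref{eq:a}, it reads
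\begin{equation}\label{eq:weak}
a(u^N,\varphi)=0\qquad\text{for all }\varphi\in V_0(\Omega)\text{ vanishing on }\textstyle\bigcup_iB_i^N.
\end{equation}

\subsection{Stokes' resistance matrix}
Let $\mathcal B\subset B(0,R_0)$ be one of the shapes, and let $\ell,\omega\in\R^3$. The Stokes flow outside $\mathcal B$ which has the rigid velocity $\ell+\omega\times x$ on $\partial\mathcal B$ and is at rest at infinity, once extended by this rigid velocity, is the unique $U=U[\ell,\omega]\in\dot V$ such that
\begin{equation}\label{eq:ext}
U=\ell+\omega\times x\ \text{ on }\mathcal B,\qquad a(U,\varphi)=0\ \text{ for all }\varphi\in\dot V\text{ vanishing on }\mathcal B.
\end{equation}
It depends linearly on $(\ell,\omega)$. The resistance matrix $\mathbb M$ of $\mathcal B$ maps $(\ell,\omega)$ to the force and torque that $\mathcal B$ applies to the fluid. As in \cite{HMS}, it is the symmetric nonnegative $6\times6$ matrix given by
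\begin{equation}\label{eq:M}
\begin{pmatrix}\ell'\\ \omega'\end{pmatrix}\cdot\mathbb M\begin{pmatrix}\ell\\ \omega\end{pmatrix}
=2\int_{\R^3\setminus\mathcal B}D(U[\ell,\omega]):D(U[\ell',\omega']),
\qquad
\mathbb M=\begin{pmatrix}\mathbb M_I&\mathbb M_{II}^\top\\ \mathbb M_{II}&\mathbb M_{III}\end{pmatrix},
\end{equation}
with $3\times3$ blocks. We write $\mathbb M_i^N$ for the resistance matrix of $\mathcal B_i^N$.

\subsection{Assumptions}
We keep the two assumptions of \cite{HMS}.

\begin{ass}\label{ass:1}
Dilution: for some constant $C_0>0$, and with $\delta^N:=C_0N^{-1/3}$,
\[
|h_i^N-h_j^N|\geq\delta^N\quad\text{for }i\neq j,\qquad \operatorname{dist}(h_i^N,\partial\Omega)\geq\delta^N\quad\text{for all }i.
\]
\end{ass}

\begin{ass}\label{ass:2}
Uniform bound:
\[
\mathcal E:=\sup_N\frac1N\sum_{i=1}^N\Big(|\ell_i^N|^2+\Big|\frac{\omega_i^N}{N}\Big|^2\Big)<\infty.
\]
\end{ass}

The matrices $\mathbb M_i^N$ are uniformly bounded (see Lemma~\ref{lem:one}). Hence there are subsequences $N=N_k$ along which, weakly as measures on $\Omega$,
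\begin{align}
\frac1N\sum_{i=1}^N\Big((\mathbb M_i^N)_I\,\ell_i^N+\frac1N(\mathbb M_i^N)_{II}^\top\,\omega_i^N\Big)\delta_{h_i^N}&\rightharpoonup\bar{\mathbb F},\label{eq:convF}\\
\frac1N\sum_{i=1}^N(\mathbb M_i^N)_I\,\delta_{h_i^N}&\rightharpoonup\bar{\mathbb M}_I.\label{eq:convM}
\end{align}
The left-hand sides are the two moments of the empirical measure which appear in \cite{HMS}.

\subsection{Statement}
The result to be proved is \cite[Theorem 1]{HMS}.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:shape} and Assumptions \ref{ass:1} and \ref{ass:2} hold. Let $(N_k)_k$ be a subsequence along which \eqref{eq:convF}--\eqref{eq:convM} hold, with $\bar{\mathbb F}\in H^{-1}(\Omega)$ and $\bar{\mathbb M}_I\in L^\infty(\Omega;\mathcal M_3(\R))$. Then $(u^{N_k})_k$ converges weakly in $V_0(\Omega)$ to the unique $\bar u\in V_0(\Omega)$ such that
\begin{equation}\label{eq:SB}
2\int_\Omega D(\bar u):D(w)=\langle\bar{\mathbb F}-\bar{\mathbb M}_I\,\bar u,w\rangle\qquad\text{for all }w\in V_0(\Omega).
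\end{equation}
\end{theorem}

Identity \eqref{eq:SB} is the weak form of the Stokes--Brinkman system
\[
-\Delta\bar u+\nabla\bar p=\bar{\mathbb F}-\bar{\mathbb M}_I\,\bar u,\qquad\div\bar u=0\quad\text{in }\Omega,\qquad\bar u=0\quad\text{on }\partial\Omega.
\]

\begin{remark}
The smoothness of the particles only serves to pass from boundary value problems to the formulations \eqref{eq:weak} and \eqref{eq:ext}. From there on, the proof uses nothing about the shapes except the inclusion $\mathcal B_i^N\subset B(0,R_0)$.
\end{remark}

\subsection{Comments and organization of the paper}\label{subsec:comments}
The general scheme is that of \cite{CM,Allaire,DGR,Hillairet,HMS}: a test function is corrected near each particle so that it becomes admissible in \eqref{eq:weak}, and the correction produces the drag. From \cite{HMS} we also keep the replacement of the test function by its value at $h_i^N$, the replacement of $u^N$ by a local mean, and the final passage to the limit in the sum over the particles.

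The difficulty lies in computing the drag with an error that is uniform in the shapes. In \cite{HMS} this is done with three auxiliary Stokes problems in each cell, a comparison between bounded and exterior domains, Bogovskii operators, and pointwise decay estimates derived from elliptic regularity and the fundamental solution. The correctors of \cite{Allaire,Hofer} join the exterior solution to a constant through a Stokes problem in an annulus, and come with a pressure. Different shapes are handled in \cite{HMSp} by means of Stokes correctors and a restriction operator, under a uniform John condition. The argument of \cite{GV} avoids local correctors, but uses the explicit flow around a sphere, pressure estimates, and a Bogovskii operator in the perforated domain. Several of these works obtain rates, the convergence of the pressure, or weaker separation conditions, which we do not address.

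Here this whole step is replaced by Lemma~\ref{lem:trunc}. It provides a divergence-free truncation $T$, given by a formula, such that $a(u,Tv)$ and $a(Tu,v)$ are close for \emph{any} two divergence-free fields. We correct the test function by truncated exterior solutions, and then move the truncation onto $u^N$. What remains is an exterior solution tested against a compactly supported field that is rigid on the particle, and this is exactly the quantity that the resistance matrix computes.

The ingredients of $T$ are classical. Taking the curl of a logarithmic cut-off times a vector potential, and estimating it by Hardy's inequality, is the device of the Leray--Hopf extension \cite{Hopf} (see also \cite[Chapters III and IX]{Galdi}). Our potential is the one given by the Poincar\'e lemma. Potentials are truncated near a small obstacle in \cite{ILN}. The idea of using the many scales between the size of the holes and their distance, so as to reach a capacity by energy estimates alone, is that of the joining lemma of Ansini and Braides \cite{AB}, which follows a method of De Giorgi. To our knowledge, the approximate symmetry of $T$ has not been used before to derive the Brinkman force.

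Section~\ref{sec:prelim} contains two lemmas, one on the exterior problem and one on the truncation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The appendix records the two forms of Hardy's inequality that we need.

\section{The exterior Stokes problem and its truncation}\label{sec:prelim}

From now on, $\lesssim$ denotes an inequality up to a constant depending only on $R_0$, $C_0$ and $\mathcal E$.

\subsection{Reminders on the exterior problem}

\begin{lemma}\label{lem:one}
For any shape $\mathcal B\subset B(0,R_0)$ and any $\ell,\omega\in\R^3$, problem \eqref{eq:ext} has a unique solution, and
\begin{equation}\label{eq:energy}
\|\nabla U[\ell,\omega]\|_2\lesssim|\ell|+|\omega|,\qquad|\mathbb M|\lesssim1.
\end{equation}
Moreover, if $v\in\dot V$ equals $\ell+\omega\times x$ on $\mathcal B$, then
\begin{equation}\label{eq:drag}
a(v,U[\xi,0])=\xi\cdot(\mathbb M_I\,\ell+\mathbb M_{II}^\top\,\omega)\qquad\text{for all }\xi\in\R^3.
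\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(\R^3)$ equal to $1$ on $B(0,R_0)$. The field $\frac12\curl\big(\eta\,(\ell\times x-|x|^2\omega)\big)$ lies in $\dot V$, equals $\ell+\omega\times x$ on $\mathcal B$, and has norm $\lesssim|\ell|+|\omega|$. Problem \eqref{eq:ext} says that $U[\ell,\omega]$ is the projection of this field onto the orthogonal complement of the fields vanishing on $\mathcal B$. This gives existence, uniqueness and the first bound.

Rigid fields have no symmetric gradient, so by \eqref{eq:a} the integral term in \eqref{eq:M} equals $a(U[\ell,\omega],U[\ell',\omega'])$. The bound on $\mathbb M$ follows. Finally, $v-U[\ell,\omega]$ vanishes on $\mathcal B$, so that $a(v,U[\xi,0])=a(U[\ell,\omega],U[\xi,0])$, which is \eqref{eq:drag}.
\end{proof}

\subsection{An almost symmetric truncation}
Let $N\geq3$, $h\in\R^3$ and $O:=B(h,N^{-1/2})$. For $v\in H^1(O)^3$ we set
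\[
[v]:=\|\nabla v\|_{L^2(O)}+\Big\|\frac{v}{|x-h|}\Big\|_{L^2(O)}.
\]
By Hardy's inequality (Lemma~\ref{lem:hardy}), this is an equivalent norm on $H^1(O)^3$.

\begin{lemma}\label{lem:trunc}
There is a linear map $T:V(O)\to V_0(O)$ such that, for all $u,v\in V(O)$,
\begin{gather}
Tv=v\ \text{ on }B(h,N^{-3/4}),\qquad\|\nabla Tv\|_2\lesssim[v],\label{eq:T1}\\
\Big|\int_O\nabla u:\nabla Tv-\int_O\nabla Tu:\nabla v\Big|\lesssim\frac{[u]\,[v]}{\log N}.\label{eq:T2}
\end{gather}
The constants are absolute.
\end{lemma}

\begin{proof}
We may take $h=0$.

\medskip
\noindent\emph{The potential.} For $v\in H^1(O)^3$, let
\[
\tilde v(x):=\int_0^1t\,v(tx)\,\dd t.
\]
A change of variables gives $[v(t\,\cdot)]\leq t^{-1/2}[v]$ for $0<t\leq1$. The integral therefore converges in $H^1(O)^3$, and $[\tilde v]\leq\frac23[v]$. Integrating $\frac{\dd}{\dd t}\big(t^2v(tx)\big)$ over $(0,1)$ gives $2\tilde v+(x\cdot\nabla)\tilde v=v$, first for smooth $v$ and then for all $v$ by density. If $\div v=0$, then $\div\tilde v=0$, and hence
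\[
\curl(\tilde v\times x)=2\tilde v+(x\cdot\nabla)\tilde v-x\div\tilde v=v.
\]

\medskip
\noindent\emph{The cut-off.} Fix $\theta\in C^\infty(\R;[0,1])$, equal to $1$ on $(-\infty,-3/4]$ and to $0$ on a neighbourhood of $[-1/2,\infty)$. Set $\chi(x):=\theta(\log|x|/\log N)$, with $\chi(0)=1$. Then $\chi\in C_c^\infty(O)$, $\chi=1$ on $B(0,N^{-3/4})$, and
\begin{equation}\label{eq:chi}
|x|\,|\nabla\chi(x)|+|x|^2\,|\nabla^2\chi(x)|\lesssim\frac1{\log N}.
\end{equation}
For $v\in V(O)$ we define
\[
Tv:=\curl\big(\chi\,\tilde v\times x\big)=\chi v+\nabla\chi\times(\tilde v\times x).
\]
The first expression shows that $Tv$ is divergence-free. The second shows that $Tv\in H^1_0(O)^3$ and that $Tv=v$ on $B(0,N^{-3/4})$.

\medskip
\noindent\emph{The estimates.} Differentiating the second expression and using \eqref{eq:chi}, we find
\[
|\nabla Tv-\chi\nabla v|\lesssim\frac1{\log N}\Big(\frac{|v|+|\tilde v|}{|x|}+|\nabla\tilde v|\Big),
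\qquad\text{so that}\qquad
\|\nabla Tv-\chi\nabla v\|_{L^2(O)}\lesssim\frac{[v]}{\log N}.
\]
This completes the proof of \eqref{eq:T1}. It also shows that each of the two integrals in \eqref{eq:T2} differs from $\int_O\chi\,\nabla u:\nabla v$ by $\lesssim[u][v]/\log N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We let $N$ run through the subsequence $(N_k)_k$, and drop the superscript $N$ from the data. We take $N\geq3$ so large that $R_0/N\leq N^{-3/4}$ and $N^{-1/2}\leq\delta^N/2$. Then
\[
B_i\subset B(h_i,N^{-3/4})\subset O_i:=B(h_i,N^{-1/2})\subset G_i:=B(h_i,\delta^N/2).
\]
By Assumption~\ref{ass:1}, the balls $G_i$ are disjoint, are contained in $\Omega$, and have volume $\pi C_0^3/(6N)$. Let $T_i$ and $[\,\cdot\,]_i$ be the truncation and the norm attached to $O_i$. Thus $T_iv$ equals $v$ on $B_i$ and vanishes on the other particles.

With $U$ the exterior solution for the shape $\mathcal B_i$, we set
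\[
U_i[\ell,\omega](x):=U[\ell,\omega/N]\big(N(x-h_i)\big).
\]
This field equals $\ell+\omega\times(x-h_i)$ on $B_i$. The change of scale multiplies the form $a$ by $1/N$. Hence \eqref{eq:energy} and Hardy's inequality \eqref{eq:hardy1} give
\begin{equation}\label{eq:Ui}
\big[U_i[\ell,\omega]\big]_i\lesssim N^{-1/2}\Big(|\ell|+\frac{|\omega|}N\Big),
\end{equation}
and \eqref{eq:drag} becomes
\begin{equation}\label{eq:dragi}
a(v,U_i[\xi,0])=\frac1N\,\xi\cdot\Big((\mathbb M_i)_I\,\ell+\frac1N(\mathbb M_i)_{II}^\top\,\omega\Big)
\end{equation}
for every $v\in\dot V$ equal to $\ell+\omega\times(x-h_i)$ on $B_i$.

\subsection{Uniform bound for $(u^N)_N$}
The field $v^N:=\sum_iT_iU_i[\ell_i,\omega_i]$ belongs to $V_0(\Omega)$ and has the prescribed rigid velocity on each particle. By \eqref{eq:weak}, $u^N$ is the projection of $v^N$, in $V_0(\Omega)$, onto the orthogonal complement of the fields vanishing on all the particles. In particular $u^N$ exists and is unique. The terms of $v^N$ have disjoint supports, so \eqref{eq:T1}, \eqref{eq:Ui} and Assumption~\ref{ass:2} yield
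\begin{equation}\label{eq:bound}
\|\nabla u^N\|_2^2\leq\|\nabla v^N\|_2^2\lesssim\frac1N\sum_{i=1}^N\Big(|\ell_i|^2+\Big|\frac{\omega_i}N\Big|^2\Big)\lesssim1.
\end{equation}
Let $\bar u$ be any weak cluster point of $(u^N)_N$ in $V_0(\Omega)$. We pass to a further subsequence along which $u^N\rightharpoonup\bar u$. By Rellich's theorem, $u^N\to\bar u$ strongly in $L^2(\Omega)$.

\subsection{Decomposition of the weak formulation}
Fix a divergence-free $w\in C_c^\infty(\Omega)^3$, and set
\[
W_i:=U_i[w(h_i),0],\qquad m_i:=\fint_{G_i}u^N.
\]
On $B_i$ we have $W_i=w(h_i)$, so the field
\[
\varphi:=w-\sum_{i=1}^NT_i\big(W_i+w-w(h_i)\big)\in V_0(\Omega)
\]
vanishes on every particle. Inserting it in \eqref{eq:weak}, and using $\nabla u^N=\nabla(u^N-m_i)$, we obtain
\begin{equation}\label{eq:decomp}
a(u^N,w)=\sum_{i=1}^Na\big(T_i(u^N-m_i),W_i\big)+R_1^N+R_2^N,
\end{equation}
where
\begin{align*}
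R_1^N&:=\sum_{i=1}^N\int_{O_i}\Big(\nabla(u^N-m_i):\nabla T_iW_i-\nabla T_i(u^N-m_i):\nabla W_i\Big),\\
R_2^N&:=\sum_{i=1}^N\int_{O_i}\nabla u^N:\nabla T_i\big(w-w(h_i)\big).
\end{align*}

\subsection{The leading term}
The field $T_i(u^N-m_i)$ belongs to $\dot V$ and equals $\ell_i-m_i+\omega_i\times(x-h_i)$ on $B_i$. By \eqref{eq:dragi}, the sum in \eqref{eq:decomp} is therefore equal to
\begin{equation}\label{eq:lead}
\frac1N\sum_{i=1}^Nw(h_i)\cdot\Big((\mathbb M_i)_I\,\ell_i+\frac1N(\mathbb M_i)_{II}^\top\,\omega_i\Big)-\Lambda^N(u^N),
\end{equation}
where
\[
\Lambda^N(\psi):=\frac1N\sum_{i=1}^Nw(h_i)\cdot(\mathbb M_i)_I\fint_{G_i}\psi.
\]
The first term of \eqref{eq:lead} tends to $\langle\bar{\mathbb F},w\rangle$ by \eqref{eq:convF}.

Since the $\mathbb M_i$ are bounded and the $G_i$ are disjoint with volume $\pi C_0^3/(6N)$, we have $|\Lambda^N(\psi)|\lesssim\|w\|_\infty\|\psi\|_{L^1(\Omega)}$. If $\psi\in C_c^\infty(\Omega)^3$, then $|\fint_{G_i}\psi-\psi(h_i)|\leq\delta^N\|\nabla\psi\|_\infty$, and \eqref{eq:convM} gives
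\[
\Lambda^N(\psi)\longrightarrow\int_\Omega w\cdot\bar{\mathbb M}_I\,\psi.
\]
By the uniform bound and density, this convergence extends to all $\psi\in L^1(\Omega)^3$, and in particular to $\psi=\bar u$. The same bound shows that $\Lambda^N(u^N-\bar u)\to0$. Hence \eqref{eq:lead} tends to $\langle\bar{\mathbb F}-\bar{\mathbb M}_I\,\bar u,w\rangle$.

\subsection{The two remainders}
Hardy's inequality \eqref{eq:hardy2} on $G_i$, estimate \eqref{eq:Ui} and the mean value inequality give, respectively,
\[
[u^N-m_i]_i\lesssim\|\nabla u^N\|_{L^2(G_i)},\qquad[W_i]_i\lesssim\frac{\|w\|_\infty}{N^{1/2}},\qquad[w-w(h_i)]_i\lesssim\|\nabla w\|_\infty|O_i|^{1/2}\lesssim\frac{\|\nabla w\|_\infty}{N^{3/4}}.
\]
Moreover, the Cauchy--Schwarz inequality and \eqref{eq:bound} give $\sum_i\|\nabla u^N\|_{L^2(G_i)}\lesssim N^{1/2}$. Applying \eqref{eq:T2} to $R_1^N$ and \eqref{eq:T1} to $R_2^N$, we conclude that
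\[
|R_1^N|\lesssim\frac{\|w\|_\infty}{\log N},\qquad|R_2^N|\lesssim\frac{\|\nabla w\|_\infty}{N^{1/4}}.
\]

\subsection{Conclusion}
Letting $N\to\infty$ in \eqref{eq:decomp} and recalling \eqref{eq:a}, we obtain \eqref{eq:SB} for every divergence-free $w\in C_c^\infty(\Omega)^3$. These fields are dense in $V_0(\Omega)$, because $\Omega$ is smooth and bounded \cite[Section III.4]{Galdi}. Both sides of \eqref{eq:SB} are continuous in $w$, so the identity holds on all of $V_0(\Omega)$.

Finally, $\bar{\mathbb M}_I$ is nonnegative almost everywhere, as a weak limit of measures with values in the nonnegative matrices. The difference $z$ of two solutions of \eqref{eq:SB} thus satisfies $a(z,z)=-\int_\Omega z\cdot\bar{\mathbb M}_I\,z\leq0$, and vanishes. The bounded sequence $(u^{N_k})_k$ therefore has only one weak cluster point, and converges weakly to it. This proves Theorem~\ref{thm:main}. \qed

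\section{Appendix}

We have used Hardy's inequality in the following two forms.

\begin{lemma}\label{lem:hardy}
Let $h\in\R^3$. If $v\in L^6(\R^3)$ and $\nabla v\in L^2(\R^3)$, then
\begin{equation}\label{eq:hardy1}
\Big\|\frac v{|x-h|}\Big\|_2\leq2\|\nabla v\|_2.
\end{equation}
There is an absolute constant $C$ such that, for every ball $G$ centered at $h$ and every $v\in H^1(G)$,
\begin{equation}\label{eq:hardy2}
\Big\|\frac{v-\fint_Gv}{|x-h|}\Big\|_{L^2(G)}\leq C\|\nabla v\|_{L^2(G)}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:hardy1} is the classical inequality of Hardy in $\R^3$. Estimate \eqref{eq:hardy2} is invariant under translations and dilations, so we may take $G=B(0,1)$. By the Poincar\'e--Wirtinger inequality, $v-\fint_Gv$ has an extension to $\R^3$ whose $H^1$ norm is at most a constant times $\|\nabla v\|_{L^2(G)}$. We apply \eqref{eq:hardy1} to this extension.
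\end{proof}

\end{document}
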